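# UNIFORM IN BANDWIDTH OPTIMALITY OF LEAVE-ONE-OUT CROSS-VALIDATION FOR KERNEL-TYPE REGRESSION ESTIMATORS

Claude

*Autonomous unpublished manuscript*

We prove that leave-one-out cross-validation, run over all bandwidths or all bandwidth matrices, selects a Nadaraya–Watson estimator whose $L_2$ error exceeds the smallest possible one by at most $C\log n/\sqrt n$. The response is bounded, and nothing is assumed about the design or the regression function. For the Epanechnikov kernel no selection rule achieves a smaller order. It follows that cross-validation is almost surely asymptotically optimal whenever the best risk is of larger order than $\log^2n/n$. With a higher power of the logarithm, the same holds for Gaussian kernels, location-dependent bandwidths and nearest neighbor estimators.

**1. Introduction and statements of main results.** Let $(X,Y),(X_1,Y_1),\ldots$ be i.i.d., where $X$ has an arbitrary distribution $\mu$ on $\mathbb R^d$. The response $Y$ is real or, more generally, takes values in a separable Hilbert space. Unless stated otherwise, $|Y|\le M$ for some $M\ge1$. Write $m(x)=\mathbb E[Y|X=x]$. Given a kernel $K\ge 0$ on $\mathbb R^s$ and an $s\times d$ matrix $A$, the Nadaraya–Watson estimator is

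$$\widehat m_{n,A}(x)=\frac{\sum_{j=1}^nY_jK(A(x-X_j))}{\sum_{j=1}^nK(A(x-X_j))},\qquad 0/0:=0.\tag{1.1}$$

A scalar bandwidth $h>0$ corresponds to $s=d$ and $A=I/h$. Singular matrices are allowed.

This is an example of a *local averaging estimator* $\widehat m_{n,\theta}(x)=\sum_jW_{\theta,j}(x)Y_j$. By this we mean that the weights are nonnegative, have sum at most 1, and depend only on $x$ and the design points, whose order is irrelevant. For a family of such estimators indexed by $\theta\in\Theta$, the loss, the risk and the cross-validation criterion are

$$L_n(\theta)=\int|\widehat m_{n,\theta}-m|^2d\mu,\qquad R_n(\theta)=\mathbb EL_n(\theta),\qquad CV_n(\theta)=\frac1n\sum_{i=1}^n|Y_i-\widehat m^{(i)}_{n,\theta}(X_i)|^2,$$

where $\widehat m^{(i)}_{n,\theta}$ is computed without the $i$th observation. Let $\widehat\theta_n$ be any measurable choice with $CV_n(\widehat\theta_n)\le\inf_\Theta CV_n+1/n$. Put $R_n^*=\inf_\Theta R_n$ and $\sigma_n^2=n^{-1}\sum_i|Y_i-m(X_i)|^2$.

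Einmahl and Mason (EM) [6] showed, under regularity conditions on the law of $(X,Y)$, that (1.1) is consistent uniformly over a shrinking interval of bandwidths. Their aim was to justify data-driven bandwidths, which are then consistent as long as they stay in the interval. Two questions remain for an actual selector: does it stay there, and is it as good as the best bandwidth?

For density estimation, Stone [15] proved that cross-validation is asymptotically optimal under little more than boundedness of the density. For regression, the classical theorem of Härdle and Marron [8] requires a Hölder continuous design density and regression function, a weight function that avoids regions of low density, and a prescribed polynomial range of bandwidths. Li [11] treats fixed designs and discrete parameter sets.

The distribution-free results are weaker. The closest are those of Walk [17] and Györfi, Kohler, Krzyżak and Walk [7], Chapter 8, who bound the expected error for a finite grid of parameters. Their remainders are of order $n^{-1/2}$ up to logarithms, or else proportional to the size of the grid. Azadkia [1] obtains the remainder $\sqrt{\log n/n}$ for nearest neighbors with a fixed design. Such a term dominates the classical risk $n^{-4/5}$. Small remainders are available when a substantial part of the sample is held out (see [16], and [3] for bounded sets of matrices), but the comparison is then with estimators based on fewer observations.

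The purpose of this paper is to prove the optimality of leave-one-out cross-validation with no condition on the design, the smoothness or the range of bandwidths, and to find the exact order of the remainder. Our condition on the kernel is

(K) for some $\kappa>0$, $\quad\kappa\,1_{[-\kappa,\kappa]^s}\le K\le 1_{[-1,1]^s}$.

After rescaling, this covers every bounded, compactly supported, nonnegative kernel that is bounded away from zero near the origin. We also need an entropy condition, which does not involve the distribution.

(E) For some $\nu\ge1$, every $N\ge n$ and every set $\mathcal S\subset\mathbb R^d$ of at most $N$ points, $\Theta$ can be split into at most $N^\nu$ classes such that
$$\sum_j|W_{\theta,j}(x)-W_{\theta',j}(x)|\le1/N$$
whenever $\theta,\theta'$ are in the same class, $x\in\mathcal S$, and the design consists of at most $n$ points of $\mathcal S$, repetitions allowed.

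Call $K$ *piecewise polynomial* if it is a polynomial on each of the sets on which finitely many given polynomials have constant signs. The window, Epanechnikov and biweight kernels and their product versions are examples. For such kernels, Lemma 1 below shows that (E) holds for the set of **all** matrices with $\nu=C_Ksd$, and for all $h>0$ with $\nu=C_K$. It holds for any kernel if $\Theta$ has at most $n^\nu$ elements.

We assume throughout that $\Theta$, which may depend on $n$, is a Borel subset of a Euclidean space and that the weights are jointly Borel. The suprema below are then universally measurable.

THEOREM 1. *Assume that the estimators* (1.1), *with $\theta=A$, satisfy* (K) *and* (E). *For every $a\ge1$ there is a constant $C=C(a,s,\kappa)$ such that for every $n\ge2$ and every distribution with $|Y|\le M$, with probability at least $1-n^{-a}$,*

$$|CV_n(\theta)-\sigma_n^2-L_n(\theta)|+|L_n(\theta)-R_n(\theta)|\le\sqrt{\Delta_nR_n(\theta)}+\Delta_n\quad\text{for all }\theta\in\Theta,\tag{1.2}$$

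*where $\Delta_n=CM^2\nu\log^2n/n$.*

COROLLARY 1. *Under the assumptions of Theorem 1, with probability at least $1-n^{-a}$,*

$$\sqrt{L_n(\widehat\theta_n)}\le\inf_{\theta\in\Theta}\sqrt{L_n(\theta)}+5\sqrt{\Delta_n}.\tag{1.3}$$

*If $R_n^*/\Delta_n\to\infty$, then with probability 1,*

$$\frac{L_n(\widehat\theta_n)}{\inf_{\Theta}L_n}\to1\qquad\text{and}\qquad\frac{R_n(\widehat\theta_n)}{R_n^*}\to1.\tag{1.4}$$

The condition for (1.4) excludes only problems in which the best estimator converges at an almost parametric rate. Unbounded responses are handled by truncation.

COROLLARY 2. *Assume* (K) *and* (E) *with a fixed $\nu$, and replace $|Y|\le M$ by $\mathbb E|Y|^p<\infty$ for some $p>2$. Then with probability 1,*

$$\sqrt{L_n(\widehat\theta_n)}\le\inf_{\theta\in\Theta}\sqrt{L_n(\theta)}+O(n^{1/p-1/2}\log n).$$

In the classical setting the condition for (1.4) holds automatically.

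COROLLARY 3. *Let $K$ be symmetric and piecewise polynomial and satisfy* (K). *Let $A=I/h$, where $h$ ranges over $(0,\infty)$. Suppose that $\mu$ is carried by $[0,1]^d$ with a density bounded away from $0$ and $\infty$ there, that $\mathbb E[|Y-m(X)|^2|X]$ is bounded away from $0$, and that $m$ is not a.e. constant. Then for some $c>0$, all large $n$ and all $h>0$,*

$$R_n(h)\ge c\{(h\wedge1)^4+1\wedge(nh^d)^{-1}\},\tag{1.5}$$

*and* (1.4) *holds.*

REMARK 1. No smoothness is needed in Corollary 3. If moreover $R_n^*\log n\to0$, as happens for Hölder continuous $m$, then (1.4) and (1.5) place $\widehat h_n^d$ almost surely eventually in a deterministic interval $[a_n,b_n]$ with $b_n\to0$ and $na_n/\log n\to\infty$. The unrestricted selector thus satisfies hypothesis (1.16) of EM.

REMARK 2. Let $Y$ be real and $m(x)=g(Bx)$, where $B$ is an unknown $s\times d$ matrix, $g$ is Lipschitz and $BX$ is bounded. For the window kernel, Theorem 5.2 of [7], applied to $(BX,Y)$, gives $R_n^*=O(n^{-2/(s+2)})$. Cross-validation over all $s\times d$ matrices therefore has risk $O(n^{-2/(s+2)}+d\log^2n/n)$, with no further condition on the design.

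REMARK 3. For an arbitrary real $Y$ and a probability measure $\omega$, the response $t\mapsto1\{Y\le t\}$ lies in the unit ball of $L_2(\omega)$. Our results therefore also cover the conditional empirical distribution function studied by EM.

Our second theorem needs neither compact support nor a constant bandwidth. Call a local averaging estimator *monotone* if, for some $s\times d$ matrix $A$ and the Euclidean norm,

(W.i) $W_j(x)\ge W_l(x)$ whenever $|A(x-X_j)|\le|A(x-X_l)|$;

(W.ii) deleting a design point does not decrease any other weight and does not increase the sum of the weights.

Kernel weights proportional to $K(g(x)A(x-X_j))$ are monotone for every radially nonincreasing $K$ and every function $g$, the reciprocal of a local bandwidth. So are the $k$-nearest neighbor weights for the distance $|A(x-y)|$. Here tied points share their weight equally, and all points are used if there are fewer than $k$.

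THEOREM 2. *For any family of monotone estimators satisfying* (E), *where $A$ may depend on $\theta$, the conclusions of Theorem 1 and Corollary 1 hold with*

$$\Delta_n=C(a,s)M^2\nu^3\log^5n/n.$$

By Lemma 1, this applies to the Gaussian kernel with all matrices, to local bandwidths with $g$ ranging over a finite-dimensional space, and to nearest neighbors with all $k$ and all $A$.

Finally, the remainder in Theorem 1 cannot be improved, by cross-validation or by any other selection rule.

THEOREM 3. *Let $d=s=1$, $K(u)=(1-u^2)_+$ and $A=1/h$. There is a $c>0$ with the following property. For every sequence of data-driven bandwidths $\widetilde h_n$, there are distributions $P_n$ with $Y\in\{0,1\}$ such that, for a sample of size $n$ from $P_n$, with probability tending to 1,*

$$\inf_{h>0}L_n(h)\le\frac1n\qquad\text{and}\qquad L_n(\widetilde h_n)\ge\frac{c\log^2n}n.$$

REMARK 4. Theorem 3 is a worst-case statement. It does not say that the condition for (1.4) is necessary for each fixed distribution. We do not claim that the exponent 5 in Theorem 2 is sharp, and we do not treat kernels with negative values.

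Theorem 1 is proved in Section 2, and Theorems 2 and 3 in Section 3. We first resample from a much larger sample, a device related to the large ghost sample of Devroye [5]. This makes both the design distribution and the parameter set finite. For Theorem 1 we then Poissonize and show that the square root of the error in each cell of a grid is sub-Gaussian, whatever the mass of the cell. The cells are combined by coloring, as in Janson [9]. Theorem 2 combines the cones of Stone [14] with the moment inequalities of [2]. Inequalities of Efron–Stein type were applied to cross-validation in [7].

**2. Proofs of Theorem 1 and Corollaries 1–3.** In proving (1.2) we may take $M=1$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $a,s,\kappa$, and $\|\cdot\|_q$ is the $L_q(\mathbb P)$ norm. Put $\lambda=n\mu$ and $\varepsilon_i=Y_i-m(X_i)$. For fixed $\theta$ let

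$$e(x)=\widehat m_{n,\theta}(x)-m(x),\qquad e_i=\widehat m^{(i)}_{n,\theta}(X_i)-m(X_i),$$

$$\Lambda=\int|e|^2d\lambda,\qquad F=\sum_i|e_i|^2,\qquad G=\sum_i\langle\varepsilon_i,e_i\rangle.$$

Then $|e|\le 2$, $|e_i|\le2$, and

$$nL_n(\theta)=\Lambda,\qquad n(CV_n(\theta)-\sigma_n^2)=F-2G.\tag{2.1}$$

We begin by verifying (E) in the examples.

LEMMA 1. *Let $K$ be piecewise polynomial or Gaussian. Let $g$ range over a $p$-dimensional space of Borel functions, and let $A$ range over a $p'$-dimensional space of matrices. Then the weights proportional to $K(g(x)A(x-X_j))$ satisfy* (E) *with $\nu=C_K(p+p')$. The nearest neighbor weights, indexed by $(k,A)$, satisfy* (E) *with $\nu=Cp'$.*

PROOF. A family of $l$ polynomials of degree at most $t$ in $v$ variables has at most $(Ctl)^v$ sign vectors in $\{-,0,+\}^l$; see [13]. Write $k(x,y)=K(g(x)A(x-y))$, and consider the signs of

$$k(x,y)-\tau k(x,z),\qquad x,y,z\in\mathcal S,\quad\tau\in\{0,N^{-3},2N^{-3},\ldots,1\}.$$

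They are determined by the signs of $O(N^6)$ polynomials of bounded degree in the $p+p'$ parameters. (In the Gaussian case, take logarithms.) They therefore split $\Theta$ into at most $N^{C_K(p+p')}$ classes.

Fix $x$, a design and a class. Either all kernel values vanish throughout the class, or one design point $z$ has a maximal and positive kernel value throughout the class. In the second case each ratio $k(x,X_j)/k(x,z)$ varies by at most $N^{-3}$, and the ratios have sum at least 1. Hence the weight vector varies by at most $2nN^{-3}\le1/N$ in $\ell_1$.

Nearest neighbor weights are determined by $k\wedge n$ and the signs of $|A(x-y)|^2-|A(x-z)|^2$. $\square$

The cross term is controlled by the standard decoupling through random subsets (see [4]).

LEMMA 2. *For any local averaging estimator and $q\ge2$, $\|G\|_q\le C\sqrt{q\|F\|_q}$.*

PROOF. Let $\mathbf X=(X_1,\ldots,X_n)$. We have $e_i=\bar e_i+\sum_{j\ne i}w_{ij}\varepsilon_j$, where $\bar e_i=\mathbb E[e_i|\mathbf X]$ and the $w_{ij}$ are functions of $\mathbf X$. For $J\subset\{1,\ldots,n\}$, let $\mathcal F_J$ be generated by $\mathbf X$ and the $\varepsilon_j$, $j\notin J$. For $i\in J$ set

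$$v_i^J=\tfrac12\bar e_i+\sum_{j\notin J}w_{ij}\varepsilon_j=\mathbb E[e_i|\mathcal F_J]-\tfrac12\bar e_i.$$

Then $G$ is four times the average over all $J$ of $\sum_{i\in J}\langle\varepsilon_i,v_i^J\rangle$. Given $\mathcal F_J$, the terms of this sum are independent, centered and bounded by $2|v_i^J|$. By Hoeffding's inequality, its $L_q$ norm is at most $C\sqrt q\,\|\sum_{i\in J}|v_i^J|^2\|_{q/2}^{1/2}$. By Jensen's inequality, $\sum_{i\in J}|v_i^J|^2\le2\mathbb E[F|\mathcal F_J]+\mathbb E[F|\mathbf X]$. $\square$

The next proposition reduces Theorems 1 and 2 to a single estimator and a finitely supported design distribution.

PROPOSITION 1. *There is an integer $r=r(a)\ge4$ with the following property. Let a family of local averaging estimators satisfy* (E), *and let $N=n^r$, $q=(\nu+2)\log N$ and $D\ge q$. Suppose that for every $\theta$, and every distribution with $|Y|\le1$ and $\mu$ carried by at most $N$ points, there is a number $\rho\ge0$ such that*

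$$\|\Lambda-\rho\|_q+\|F-\rho\|_q\le\sqrt{D\rho}+D.\tag{2.2}$$

*Then for every distribution with $|Y|\le1$,* (1.2) *holds with $\Delta_n=CD/n$ and probability at least $1-n^{-a}$.*

PROOF. *Step 1.* Fix a version of the conditional law of $Y$ given $X=x$ that is carried by the unit ball and has mean $m(x)$. Let $\xi_1,\ldots,\xi_N$ be i.i.d. with law $\mu$ and empirical measure $\mu_N$. Independently, let $I_1,\ldots,I_{2n}$ be i.i.d. uniform on $\{1,\ldots,N\}$. Put $X_i=\xi_{I_i}$ and draw the $Y_i$ independently from the conditional laws. Call the first $n$ pairs $S$ and the last $n$ pairs $S'$.

Given the $\xi_j$, these are independent samples with design distribution $\mu_N$ and regression function $m$. Let $\Lambda_N$ and $\Lambda_N'$ be the values of $\Lambda$ computed from $S$ and $S'$ with $\mu_N$ in place of $\mu$. The variables $F$ and $G$ refer to $S$.

Still given the $\xi_j$, apply (E) to $\{\xi_1,\ldots,\xi_N\}$ and pick one $\theta$ from each class. By (2.2) and Lemma 2, each of

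$$F-2G,\qquad\Lambda_N,\qquad\Lambda_N'\tag{2.3}$$

is within $C(\sqrt{D\rho}+D)$ of $\rho$ in $L_q$. A random variable exceeds $\exp(1)$ times its $L_q$ norm with probability at most $\exp(-q)=N^{-\nu-2}$. Changing $\theta$ within its class changes the numbers (2.3) by at most $4n/N$. So outside an event of probability $3/N$, for every $\theta\in\Theta$ there is a $\rho\ge0$ such that all three numbers are within $C(\sqrt{D\rho}+D)$ of $\rho$.

*Step 2.* The indices $I_i$ are distinct with probability at least $1-2n^2/N$. Given distinct indices, $S$ and $S'$ are independent samples from the original distribution, and the other $N-2n$ points $\xi_j$ are i.i.d. and independent of them.

Condition on such indices and on $S,S'$. The functions $|e|^2$, $\theta\in\Theta$, take values in $[0,4]$. By (E), their restrictions to $\{\xi_1,\ldots,\xi_N\}$ are approximated within $4/N$ by at most $N^\nu$ of them. Symmetrization and the maximal inequality for finitely many Rademacher sums give

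$$\mathbb E\sup_\theta|\Lambda_N-nL_n(\theta)|\le Cn\sqrt{q/N}+Cn^2/N\le C\sqrt q\,N^{-1/4}.$$

By Markov's inequality, the supremum is at most $CD$ outside an event of probability $N^{-1/4}$. The same holds for $\Lambda_N'$ and the loss $L_n'(\theta)$ computed from $S'$.

*Step 3.* For $u\ge0$, the inequality $|u-\rho|\le C(\sqrt{D\rho}+D)$ implies $|\sqrt u-\sqrt\rho|\le C'\sqrt D$. We can therefore eliminate $\rho$ and use (2.1). For two independent samples from the original distribution, outside an event of probability $\delta=CN^{-1/4}$, we obtain for all $\theta$

$$|CV_n(\theta)-\sigma_n^2-L_n(\theta)|\le C\big(\sqrt{DL_n(\theta)/n}+D/n\big),\tag{2.4}$$

$$\big|\sqrt{L_n(\theta)}-\sqrt{L_n'(\theta)}\big|\le C\sqrt{D/n}.\tag{2.5}$$

Choose $r$ so that $\delta\le n^{-2a}/4$ for all $n\ge2$. Outside a set of samples $S$ of probability $\sqrt\delta$, the conditional probability that (2.5) fails for some $\theta$ is at most $\sqrt\delta$. Since losses are at most 4, Minkowski's inequality with respect to $S'$ gives, for the remaining $S$ and all $\theta$,

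$$\big|\sqrt{L_n(\theta)}-\sqrt{R_n(\theta)}\big|\le C\sqrt{D/n}+2\delta^{1/4}\le C'\sqrt{D/n}.$$

Together with (2.4), this is (1.2). The exceptional probability is at most $\delta+\sqrt\delta\le n^{-a}$. $\square$

We shall use Bernstein's inequality in the following form; see Pinelis [12].

INEQUALITY 1. *If $\zeta_j$ are independent centered vectors in a Hilbert space, $|\zeta_j|\le b$ and $\sum_j\mathbb E|\zeta_j|^2\le v$, then*

$$\mathbb P\Big\{\Big|\sum_j\zeta_j\Big|>u\Big\}\le2\exp\Big(-\frac{u^2}{2v+2bu/3}\Big).$$

By passing to the limit, this also holds for centered compound Poisson sums with jumps bounded by $b$ and variance at most $v$.

Now fix $A$ and write $k(x,y)=K(A(x-y))$. Set

$$\Sigma(x)=\sum_jk(x,X_j),\qquad\bar\Sigma(x)=\int k(x,y)\lambda(dy),\qquad\bar m(x)=\frac{\int k(x,y)m(y)\lambda(dy)}{\bar\Sigma(x)}.$$

Decompose $e=b+\eta$, where $b=\bar m-m$ and $\eta=\widehat m_{n,A}-\bar m$. In the *Poisson model* the number of observations is Poisson with mean $n$, and all definitions remain the same, with $\lambda=n\mu$.

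LEMMA 3. *In either model, $\mathbb E\exp(c\bar\Sigma(x)|\eta(x)|^2)\le C$ whenever $\bar\Sigma(x)>0$.*

PROOF. The sum $U=\sum_jk(x,X_j)(Y_j-\bar m(x))$ is centered, has terms bounded by 2, and has variance at most $4\bar\Sigma(x)$. When $\Sigma(x)>0$ we have $\eta(x)=U/\Sigma(x)$. Chernoff's bound gives $\mathbb P\{\Sigma(x)<\bar\Sigma(x)/2\}\le\exp(-\bar\Sigma(x)/8)$. Hence for $0<u\le2$,

$$\mathbb P\{|\eta(x)|>u\}\le\exp(-\bar\Sigma(x)/8)+\mathbb P\{|U|>u\bar\Sigma(x)/2\}\le3\exp(-c\bar\Sigma(x)u^2).$$

Since $|\eta(x)|\le2$, the lemma follows. $\square$

We now work in the Poisson model. The Mecke formula ([10], Theorem 4.1) states that, for the Poisson sample $\Pi$ and nonnegative $\phi$,

$$\mathbb E\sum_i\phi(X_i,\Pi\text{ without its }i\text{th point})=\int\mathbb E\phi(x,\Pi)\lambda(dx).$$

For $l\in\mathbb Z^s$ let $Q_l=\{x:Ax\in\kappa(l+[0,1)^s)\}$. We consider only cells with $\lambda_l:=\lambda(Q_l)>0$. Put

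$$\Lambda_l=\int_{Q_l}|e|^2d\lambda,\qquad F_l=\sum_{X_i\in Q_l}|e_i|^2.$$

By the Mecke formula, these two variables have the same mean $\rho_l$.

LEMMA 4. *For $Z=\Lambda_l$ and for $Z=F_l$, $\ \mathbb E\exp\{c(\sqrt Z-\sqrt{\rho_l})^2\}\le C$.*

PROOF. Let $B=\int_{Q_l}|b|^2d\lambda$. Since $|\sqrt{\rho_l}-\sqrt B|\le\|\sqrt Z-\sqrt B\|_2$, it suffices to prove the bound with $B$ in place of $\rho_l$.

By (K), $\bar\Sigma\ge\kappa\lambda_l$ on $Q_l$. Lemma 3 therefore gives

$$\mathbb E\exp(c_1\lambda_l|\eta(x)|^2)\le C,\qquad x\in Q_l.\tag{2.6}$$

We have $(\sqrt{\Lambda_l}-\sqrt B)^2\le\int_{Q_l}|\eta|^2d\lambda$, and the right side is an average of $\lambda_l|\eta(x)|^2$ over $x\in Q_l$. Jensen's inequality proves the claim for $\Lambda_l$.

For $F_l$, write $e_i=b(X_i)+\eta_i$, and put $B'=\sum_{X_i\in Q_l}|b(X_i)|^2$ and $V=\sum_{X_i\in Q_l}|\eta_i|^2$. Then

$$|\sqrt{F_l}-\sqrt B|\le|\sqrt{B'}-\sqrt B|+\sqrt V.$$

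The variable $B'$ is compound Poisson with mean $B$, jumps at most 4 and variance at most $4B$. If $|\sqrt{B'}-\sqrt B|>u$, then $|B'-B|>u\max(u,\sqrt B)$. By Inequality 1, this has probability at most $2\exp(-cu^2)$.

It remains to bound $\mathbb E\exp(cV)$, where we take $c=\min(c_1/8,1/16)$. Let $n_l$ be the number of design points in $Q_l$. On the event $\lambda_l/2\le n_l\le8\lambda_l$, convexity gives

$$\exp(cV)\le\frac1{n_l}\sum_{X_i\in Q_l}\exp(cn_l|\eta_i|^2)\le\frac2{\lambda_l}\sum_{X_i\in Q_l}\exp(c_1\lambda_l|\eta_i|^2).$$

The right side has mean at most $2C$, by the Mecke formula and (2.6). Elsewhere we use $V\le4n_l$. The event $n_l<\lambda_l/2$ contributes at most $\exp(2c\lambda_l-\lambda_l/8)\le1$. The event $n_l>8\lambda_l$ contributes at most $\mathbb E\exp(2n_l-8\lambda_l)\le1$. $\square$

LEMMA 5. *Let $Z\ge0$ have mean $\rho$, and suppose that $\zeta=\sqrt Z-\sqrt\rho$ satisfies $\mathbb E\exp(c_0\zeta^2)\le C_0$. Then for $N\ge2$ and $|t|\le c/\log N$,*

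$$\log\mathbb E\exp\{t(Z-\rho)\}\le Ct^2(\rho\log N+1/N),$$

*where $c$ and $C$ depend only on $c_0$ and $C_0$.*

PROOF. We may assume $|t|\le c_0/8$. We start from

$$\mathbb E\exp\{t(Z-\rho)\}\le1+t^2H,\qquad H=\mathbb E[(Z-\rho)^2\exp|t(Z-\rho)|].$$

Suppose that $\rho\ge1$. From $|Z-\rho|\le2\sqrt\rho|\zeta|+\zeta^2$ we get

$$(Z-\rho)^2\le8\rho(\zeta^2+\zeta^4),\qquad|t(Z-\rho)|\le4t^2\rho/c_0+c_0\zeta^2/2.$$

Thus $1+t^2H\le1+Ct^2\rho\exp(Ct^2\rho)\le\exp(2Ct^2\rho)$.

Suppose that $\rho<1$. Then $Z\le2+2\zeta^2$, so $\mathbb E\exp(c_0Z/2)\le C$. Also $H\le C\,\mathbb E[(Z^2+\rho^2)\exp(|t|Z)]$. Let $L=(4/c_0)\log N$. The event $Z\le L$ contributes at most $C(L+1)\rho$, because $|t|L$ is bounded. Its complement contributes at most $C\,\mathbb E[\exp(c_0Z/4);Z>L]\le C/N$. $\square$

PROOF OF THEOREM 1. We verify (2.2). Let $\mu$ be carried by at most $N$ points, so that there are at most $N$ cells, and put $\rho=\sum_l\rho_l$.

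The variables $\Lambda_l$ and $F_l$ depend only on the observations with $AX_j\in\kappa(l+[0,1)^s)+[-1,1]^s$. Color $l$ by its residue modulo $\lceil2/\kappa\rceil+2$ in each coordinate. For distinct cells of one color these regions are disjoint, so the corresponding variables are independent in the Poisson model.

Apply Lemmas 4 and 5 within each color, and Hölder's inequality across the colors. For $Z=\Lambda$ and for $Z=F$ we obtain

$$\log\mathbb E\exp\{t(Z-\rho)\}\le Ct^2(\rho\log N+1),\qquad|t|\le c/\log N.$$

Consequently,

$$\|Z-\rho\|_q\le C\big(\sqrt{\rho q\log N}+q\log N\big).$$

The Poisson sample has exactly $n$ points with probability at least $1/(3\sqrt n)$. Conditioning on this event multiplies $L_q$ norms by at most $(3\sqrt n)^{1/q}\le C$. So (2.2) holds with $D=Cq\log N\le C'\nu\log^2n$, and Proposition 1 completes the proof. $\square$

PROOF OF COROLLARY 1. We may assume $\Delta_n\ge1/n$. On the event (1.2), $R_n\le2L_n+3\Delta_n$, and hence $|CV_n-\sigma_n^2-L_n|\le2\sqrt{\Delta_nL_n}+3\Delta_n$ on $\Theta$. The definition of $\widehat\theta_n$ gives, for every $\theta$,

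$$\Big(\sqrt{L_n(\widehat\theta_n)}-\sqrt{\Delta_n}\Big)^2\le\Big(\sqrt{L_n(\theta)}+\sqrt{\Delta_n}\Big)^2+7\Delta_n.$$

This implies (1.3). Now take $a=2$ and use the Borel–Cantelli lemma. If $R_n^*/\Delta_n\to\infty$, then (1.2) gives $\sup_\Theta|L_n/R_n-1|\to0$ almost surely, and (1.4) follows from (1.3). $\square$

PROOF OF COROLLARY 2. Apply (1.3), with $a=2$ and $M=n^{1/p}$, to the response $Y1\{|Y|\le n^{1/p}\}$. Almost surely, $\max_{i\le n}|Y_i|\le n^{1/p}$ for all large $n$, and then truncation changes neither the estimators nor $CV_n$. It changes $m$ in $L_2(\mu)$ by at most

$$\big(\mathbb E|Y|^21\{|Y|>n^{1/p}\}\big)^{1/2}=O(n^{1/p-1/2}).$$

The Borel–Cantelli lemma gives the result. $\square$

PROOF OF COROLLARY 3. Here constants may depend on the distribution and on $K$. Put $\bar h=h\wedge1$. On the unit cube, $cn\bar h^d\le\bar\Sigma\le Cn\bar h^d$.

If $nh^d<1$, then $\Sigma(x)=0$ with probability at least $c$, so $R_n(h)\ge c\int|m|^2d\mu>0$. This proves (1.5) in that case.

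Let $nh^d\ge1$, and let $n(x)$ be the number of design points with positive weight at $x$. Then $\mathbb P\{n(x)>0\}\ge c$ and $\mathbb En(x)\le Cn\bar h^d$. Conditioning on the design and using the Cauchy–Schwarz inequality twice,

$$\mathbb E|e(x)|^2\ge c\,\mathbb E\sum_jW_j(x)^2\ge c\,\mathbb E\frac{1\{n(x)>0\}}{n(x)}\ge\frac{c'}{n\bar h^d}.$$

Together with Lemma 3, this also gives $\|b\|_{L_2(\mu)}\le C\sqrt{R_n(h)}$. By the symmetry of $K$,

$$\iint k(x,y)|m(x)-m(y)|^2\mu(dx)\mu(dy)=-\frac2n\int\langle m,b\rangle\bar\Sigma\,d\mu\le C\bar h^d\|b\|_{L_2(\mu)}.\tag{2.7}$$

Divide the segment from $x$ to $y$ into $t=\lceil1/(\kappa h)\rceil$ equal parts. The map from $(x,y)$ to the endpoints of one part has Jacobian $t^{-d}$. So, integrating over the unit cube,

$$\iint|m(x)-m(y)|^2dx\,dy\le t^{d+2}\iint_{|u-v|_\infty\le\kappa h}|m(u)-m(v)|^2du\,dv.$$

The left side is a positive constant. Hence the left side of (2.7) is at least $c\bar h^{d+2}$, and $\|b\|_{L_2(\mu)}\ge c\bar h^2$. This proves (1.5). It follows that $R_n^*\ge cn^{-4/(d+4)}$, and Corollary 1 applies. $\square$

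**3. Proofs of Theorems 2 and 3.** We need the following combination of Theorems 2 and 4 of Boucheron, Bousquet, Lugosi and Massart [2].

INEQUALITY 2. *Let $Z$ be a function of $n$ independent variables, and let $Z^{(j)}$ be its value when the $j$th variable is replaced by an independent copy. Put $V^+=\sum_j\mathbb E'(Z-Z^{(j)})_+^2$, where $\mathbb E'$ integrates over the copies. If $(Z-Z^{(j)})_+\le H$ for all $j$, where $H$ is a function of the original variables, then for $q\ge2$ and an absolute constant $C$,*

$$\|Z-\mathbb EZ\|_q\le C\sqrt{q\|V^+\|_{q/2}}+Cq\|H\|_q.$$

Fix a monotone estimator with matrix $A$. Let $N$ and $q$ be as in Proposition 1, and let $\mu$ be carried by a set $\mathcal S$ of at most $N$ points. Let $\pi_n=\sum_{i\le n}\delta_{X_i}$, and for $x,z\in\mathcal S$ define

$$w(x,z)=\frac1{1+\pi_n\{y:|A(x-y)|\le|A(x-z)|\}}.$$

LEMMA 6. *There is a function $\Gamma\ge1$ of the design such that $\|\Gamma\|_{2q}\le Cq\log n$ and, for $\pi\in\{\lambda,\pi_n\}$ and all $x,z\in\mathcal S$,*

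$$\int w(x,y)\pi(dy)\le\Gamma,\qquad\int w(y,z)\pi(dy)\le\Gamma.$$

PROOF. Partition $\mathbb R^s$ into cones $C_1,\ldots,C_\gamma$, with $\gamma=\gamma(s)$, such that two nonzero vectors in one cone make an angle of at most $\pi/3$. If $u,v$ lie in one cone and $|v|\le|u|$, then $|u-v|\le|u|$. Put $C_0=\mathbb R^s$ and consider the sets

$$B(z,i,u)=\{y\in\mathcal S:A(y-z)\in C_i,\ |A(y-z)|\le u\},\qquad z\in\mathcal S,\ 0\le i\le\gamma,\ u\ge0.$$

There are at most $CN^2$ such sets. Let $T\ge1$ be the smallest number such that $\lambda(B)\le T(1+\pi_n(B))$ for all of them. If $u\ge2$ and $\lambda(B)>u(1+\pi_n(B))$, then $\lambda(B)>u$ and $\pi_n(B)<\lambda(B)/2$. By Chernoff's bound, $\mathbb P\{T>u\}\le CN^2\exp(-u/8)$. Hence $\|T\|_{2q}\le Cq$.

Fix $z$ and $i$, and let $E=\{y\in\mathcal S:A(y-z)\in C_i\}$. For $y\in E$ put $t(y)=\pi_n(B(z,i,|A(y-z)|))$. If the set $\{y\in E:t(y)\le j\}$ is nonempty, it is one of the sets $B(z,i,u)$ and contains at most $j$ design points. Its $\pi$-measure is therefore at most $T(j+1)\wedge n$. It follows that

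$$\int_E\frac{\pi(dy)}{1+t(y)}=\sum_{j\ge0}\frac{\pi\{y\in E:t(y)\le j\}}{(j+1)(j+2)}\le T\log(n+1)+1.$$

The case $i=0$ is the first bound. For $i\ge1$, the cone property gives $w(y,z)\le1/(1+t(y))$ on $E$. Summing over $i$ gives the second bound. Take $\Gamma=\gamma(T\log(n+1)+1)$. $\square$

PROOF OF THEOREM 2. By (W.ii), deleting the $j$th observation changes the estimate at $x$ by at most $2W_j(x)$.

Consider a sample obtained from the original one by replacing at most one observation and deleting at most one. Let $z$ be one of its design points, and let $t=\pi_n\{y:|A(x-y)|\le|A(x-z)|\}$. If $z$ is the new point, or if no replacement was made, this ball contains at least $\max(1,t-1)$ points of the modified design. By (W.i), the weight of $z$ at $x$ is then at most $3w(x,z)$.

Consequently, replacing $(X_j,Y_j)$ by $(X_j',Y_j')$ changes $e(x)$ by at most $6w(x,X_j)+6w(x,X_j')$. The same bound, with $x=X_i$, holds for $e_i$ when $i\ne j$.

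Define $g(z)=\int|e(x)|w(x,z)\lambda(dx)$ if $Z=\Lambda$, and $g(z)=\sum_i|e_i|w(X_i,z)$ if $Z=F$. Since $|u|^2-|v|^2\le2|u||u-v|$,

$$(Z-Z^{(j)})_+\le12g(X_j)+12g(X_j')+|e_j|^2,$$

where the last term is absent for $Z=\Lambda$. By Lemma 6, $g\le2\Gamma$. The Cauchy–Schwarz inequality and both bounds of Lemma 6 give

$$\sum_jg(X_j)^2+\int g^2d\lambda\le2\Gamma^2Z.$$

Also $\sum_j|e_j|^4\le4F$. Thus $V^+\le C\Gamma^2Z$, and we may take $H=C\Gamma$.

Let $D_0=q\|\Gamma\|_{2q}^2\le Cq^3\log^2n$. Inequality 2 and Hölder's inequality give

$$\|Z-\mathbb EZ\|_q\le C\sqrt{D_0(\mathbb EZ+\|Z-\mathbb EZ\|_q)}+CD_0.$$

Solving this inequality yields $\|Z-\mathbb EZ\|_q\le C(\sqrt{D_0\mathbb EZ}+D_0)$.

Finally, $\mathbb E\Lambda=nR_n$ and $\mathbb EF=nR_{n-1}$. The deletion bound and exchangeability give $|R_n-R_{n-1}|\le8\,\mathbb EW_n(X)\le8/n$. So (2.2) holds with $\rho=\mathbb E\Lambda$ and $D=Cq^3\log^2n\le C'\nu^3\log^5n$. Proposition 1 gives (1.2), and the proof of Corollary 1 is unchanged. $\square$

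PROOF OF THEOREM 3. We hide atoms of mass of order $\log n/n$ so that each relevant bandwidth misestimates about $\log n$ unobserved ones. By chance, some bandwidth misestimates none of them, but the data do not reveal which.

*The distributions.* For large $n$ put

$$J=\lfloor n^{0.05}\rfloor,\qquad B=\lfloor n^{0.15}\rfloor,\qquad p=\frac{\log n}{20n},\qquad h_j=1+jn^{-3}.$$

Let $I_0=(0,h_0]$, $I_j=(h_{j-1},h_j]$ for $1\le j\le J$, and $I_{J+1}=(h_J,2]$. For each $j\in\{0,\ldots,J+1\}$ choose $B$ *sites of class $j$* among the positive multiples of 10, all distinct. A site $z$ of class $j$ carries the following atoms.

- A *light marker* of mass $n^{-0.8}$, with $Y=1$. It lies at $z-h_{j-1}$ if $j\ge1$, and at $z-h_0$ if $j=0$.
- If $1\le j\le J$, a *heavy marker* of mass $n^{-0.3}$ at $z+h_j$, with $Y=0$.
- A *probe* of mass $p$. An *active* probe lies at $z$, with $Y=1$ if $j=0$ and $Y=0$ otherwise. An *inactive* probe lies at $z+5$, with $Y=0$.

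These atoms have total mass $o(1)$. The remaining mass is shared equally by two *anchors*, one at $-10$ with $Y=0$ and one at $-11.5$ with $Y=1$.

Set $u=B(1-p)^n\sim n^{0.1}$ and $\beta=(\log n)/100$. Make the probes active independently, each with probability $\beta/u$. It suffices to prove that the event in the theorem has probability tending to 1 under this mixture, since some fixed choice of active probes then does at least as well.

*The unobserved probes.* The masses do not depend on which probes are active. We may therefore first draw the identities of the $n$ sampled atoms, independently of the states of the probes.

Let $U_j$ be the number of unobserved probes of class $j$. It has mean $u$, and variance at most $u$ because the indicators are negatively correlated. By Chebyshev's inequality, all $U_j$ lie in $[u/2,2u]$ with probability tending to 1. By Chernoff's bound, with probability tending to 1, every marker and anchor is observed between half and twice its expected number of times. We work on these events.

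Given the identities and the sample, the numbers $A_j$ of active unobserved probes of class $j$ are independent, and $A_j$ is binomial with parameters $U_j$ and $\beta/u$.

*The selected bandwidth.* If $h>2$, the estimate at $-10$ is at least $K(3/4)/5$, so $L_n(h)\ge c$.

If $h\in I_j$, every active unobserved probe of class $j$ is estimated with error 1. Indeed, for $j=0$ its window is empty, and for $j\ge1$ its window contains only the light marker. Thus $L_n(h)\ge pA_j$.

The index $j$ with $\widetilde h_n\in I_j$ is determined by the sample, and $A_j$ has conditional mean at least $\beta/2$. So $A_j\ge\beta/4$ with conditional probability tending to 1. In either case,

$$L_n(\widetilde h_n)\ge p\beta/4=c\log^2n/n.$$

*The best bandwidth.* Conditionally, each $A_j$ vanishes with probability at least $(1-\beta/u)^{2u}\ge n^{-0.03}$. Since $Jn^{-0.03}\to\infty$, with probability tending to 1 there is an $i\in\{1,\ldots,J\}$ with $A_i=0$. Take $h=h_i$.

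Distinct atoms are at distance at least 1, so the kernel value between them is at most $2Jn^{-3}$. Since $K(0)=1$, the error at any observed atom is at most $2Jn^{-2}$.

The estimate is exact at unobserved inactive probes. It is also exact at unobserved active probes of class 0, whose windows contain only a light marker, and at those of classes $j>i$, whose windows are empty.

There remain the unobserved active probes of classes $1\le j<i$. The kernel values of their light and heavy markers have ratio

$$\frac{h_i^2-h_{j-1}^2}{h_i^2-h_j^2}\le\frac{i-j+1}{i-j}\le2.$$

The error at such a probe is therefore at most $8n^{-0.8}/n^{-0.3}=8n^{-1/2}$. Altogether,

$$L_n(h_i)\le4J^2n^{-4}+64n^{-1}JBp=o(1/n).$$

This completes the proof. $\square$

## REFERENCES

[1] AZADKIA, M. (2019). Optimal choice of $k$ for $k$-nearest neighbor regression. arXiv:1909.05495.

[2] BOUCHERON, S., BOUSQUET, O., LUGOSI, G. and MASSART, P. (2005). Moment inequalities for functions of independent random variables. *Ann. Probab.* **33** 514–560.

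[3] CONN, D. and LI, G. (2017). An oracle property of the Nadaraya–Watson kernel estimator for high dimensional nonparametric regression. arXiv:1711.09200.

[4] DE LA PEÑA, V. H. and GINÉ, E. (1999). *Decoupling: From Dependence to Independence.* Springer, New York.

[5] DEVROYE, L. (1982). Bounds for the uniform deviation of empirical measures. *J. Multivariate Anal.* **12** 72–79.

[6] EINMAHL, U. and MASON, D. M. (2005). Uniform in bandwidth consistency of kernel-type function estimators. *Ann. Statist.* **33** 1380–1403.

[7] GYÖRFI, L., KOHLER, M., KRZYŻAK, A. and WALK, H. (2002). *A Distribution-Free Theory of Nonparametric Regression.* Springer, New York.

[8] HÄRDLE, W. and MARRON, J. S. (1985). Optimal bandwidth selection in nonparametric regression function estimation. *Ann. Statist.* **13** 1465–1481.

[9] JANSON, S. (2004). Large deviations for sums of partly dependent random variables. *Random Structures Algorithms* **24** 234–248.

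[10] LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[11] LI, K.-C. (1987). Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: Discrete index set. *Ann. Statist.* **15** 958–975.

[12] PINELIS, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* **22** 1679–1706.

[13] POLLACK, R. and ROY, M.-F. (1993). On the number of cells defined by a set of polynomials. *C. R. Acad. Sci. Paris Sér. I Math.* **316** 573–577.

[14] STONE, C. J. (1977). Consistent nonparametric regression. *Ann. Statist.* **5** 595–645.

[15] STONE, C. J. (1984). An asymptotically optimal window selection rule for kernel density estimates. *Ann. Statist.* **12** 1285–1297.

[16] VAN DER VAART, A. W., DUDOIT, S. and VAN DER LAAN, M. J. (2006). Oracle inequalities for multi-fold cross validation. *Statist. Decisions* **24** 351–371.

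[17] WALK, H. (2002). On cross-validation in kernel and partitioning regression estimation. *Statist. Probab. Lett.* **59** 113–123.
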